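# Multi-mode formation of Cooper pairs in a trapped atomic Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-noise dynamics of the BCS order parameter after a sudden quench in a harmonic trap, keeping all trap modes and their nonlinear coupling. For any number of unstable modes, the gas switches on locally along a deterministic profile, with a random phase and a Gumbel-distributed delay. With many unstable modes, the superfluid grows behind a sharp front and its total intensity, unlike that of a single-mode laser, ceases to fluctuate. We obtain the formation time in closed form, together with the growth curve up to an explicit time at which the front changes character.

&nbsp;

The formation of a pair condensate in atomic $^6$Li can now be followed in the laboratory, including the vortices that a rapid quench leaves behind [1–3]. An early theory of this process is due to Houbiers and Stoof [4]. They derived the effective action for the order parameter and showed that just below the critical temperature it reduces to that of a single-mode laser. This reduction requires that only one trap mode is unstable and that its coupling to the others is negligible. In their example it holds between 31 nK and 29.3 nK, and they left the multi-mode regime open.

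Several approaches to that regime have been developed since, mostly for Bose gases. The inhomogeneous Kibble-Zurek argument gives scaling laws for the number of defects [5,6]. The expanding density front has been simulated, alongside a linearized theory for the uniform center of the trap [7]. Recent analytic growth curves use a local logistic equation from which gradients and noise are dropped [8]. The underlying idea, that noise is first amplified linearly and then saturates deterministically, is much older [9–11]. It has been proved in finite dimensions [12] and for a real order parameter in a homogeneous medium [13,14]. To our knowledge there is no controlled nonlinear solution for a complex order parameter in a trap. There the center saturates while the surroundings are still amplifying noise, and different regions choose different phases.

The purpose of this paper is to give such a solution. We take the action of Ref. [4] as our model and prove that our formulas become exact for weak noise. The main results are the local switch-on law, Eqs. (19), (21) and (22), the growth curve, Eqs. (24) and (28), and the formation time, Eq. (30). For the last stage of the growth we obtain only a bound, Eq. (31).

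The action of Ref. [4] is equivalent to the Langevin equation

$$
\Gamma\,\partial_t\phi=\left[\alpha_0-\frac{\gamma x^2}{l_\Delta^4}+\gamma\nabla^2-\beta|\phi|^2\right]\phi+\sqrt{2\Gamma k_BT}\,\eta , \tag{1}
$$

where $\eta$ is complex white noise of unit strength and $l_\Delta$ is the width of the lowest mode [4,15]. In terms of the density of states $N_0$, the Fermi velocity $v_F$ and the local critical temperature $T_c(\mathbf 0)$ in the center, the coefficients are $\Gamma=\pi\hbar N_0/8k_BT$, $\alpha_0=N_0\ln[T_c(\mathbf 0)/T]$, $\beta=7\zeta(3)N_0/8(\pi k_BT)^2$ and $\gamma=\beta(\hbar v_F)^2/6$. The model presumes that $T$ lies in the Ginzburg-Landau range and that the fermions stay in thermal equilibrium.

We measure lengths in units of $\xi_T=\sqrt{\gamma/\alpha_0}$ and times in units of $t_T=\Gamma/\alpha_0$, and put $\phi=\sqrt{\alpha_0/\beta}\,\psi$. With $H=-\nabla^2+h^2x^2$ and $L=1-H$, the equation to be solved is

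$$
\partial_t\psi=L\psi-|\psi|^2\psi+\sqrt{2\epsilon}\,e^{-\kappa H}\eta , \tag{2}
$$

$$
h=\frac{\xi_T^2}{l_\Delta^2},\qquad \epsilon=\frac{\beta k_BT}{\alpha_0^2\xi_T^3}. \tag{3}
$$

We have inserted a factor $e^{-\kappa H}$ with fixed $\kappa>0$. It removes the noise on scales below the pair size, where the gradient expansion fails. (For the renormalized equation without a cutoff, see Ref. [16].) The solution is then smooth and rapidly decreasing in $\mathbf x$.

Before the quench at $t=0$, the gain in the center is $-b<0$ instead of $1$, and we take the fluctuations to be Gaussian. Thus $\psi(0)=z(0)$, where $z$ is the stationary solution of $\partial_tz=-(H+b)z+\sqrt{2\epsilon}\,e^{-\kappa H}\eta$.

The eigenvalues of $L$ are $1-(2n+3)h$. The transition therefore occurs at $h=1/3$, and for small $h$ about $1/48h^3$ modes are unstable. At fixed reduced temperature $\epsilon\propto(k_BT_c/\epsilon_F)^2$, so weak noise means weak coupling. The pump parameter of Ref. [4] is $a=(1-3h)[2(2\pi/h)^{3/2}/\epsilon]^{1/2}$, and values of order one correspond to the narrow window $1-3h=O(\epsilon^{1/2})$. We consider instead

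$$\epsilon\to0,\qquad h\to h_0\in[0,1/3),$$

with no relation between the two rates. Below, $\|\cdot\|=\langle|\cdot|^2\rangle^{1/2}$ is the root-mean-square over the noise at a given point. The positive constants $C$ and $c$ do not depend on $\epsilon$, $h$, position or time.

We begin with the Gaussian field $u$ that solves Eq. (2) without the cubic term, for the same noise and initial value. Summing over the time $\theta$ at which the noise acts gives

$$
\langle u(\mathbf x,t)u^*(\mathbf x',t')\rangle=2\epsilon\,e^{t+t'}\int_{-\infty}^{\min(t,t')}\!d\theta\,\min\{e^{-2\theta},e^{2b\theta}\}\,K_{t+t'-2\theta+2\kappa}(\mathbf x,\mathbf x'), \tag{4}
$$

where $K_\tau$ is Mehler's kernel of $e^{-\tau H}$,

$$
K_\tau(\mathbf x,\mathbf x')=\left(\frac{h}{2\pi\sinh2h\tau}\right)^{3/2}\exp\left[-\frac h2(x^2+x'^2)\tanh h\tau-\frac{h|\mathbf x-\mathbf x'|^2}{2\sinh 2h\tau}\right]. \tag{5}
$$

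In terms of

$$
g_\tau(\mathbf x)=\left[\epsilon e^{2\tau}K_{2\tau}(\mathbf x,\mathbf x)\right]^{1/2}=\epsilon^{1/2}e^{\tau}\left(\frac{h}{2\pi\sinh4h\tau}\right)^{3/4}e^{-\frac12hx^2\tanh2h\tau}, \tag{6}
$$

the amplitude $\sigma=\|u\|$ obeys

$$
\sigma^2(\mathbf x,t)=2e^{-2\kappa}\int_0^\infty d\tau\,\min\{1,e^{2(1+b)(t-\tau)}\}\,g^2_{\tau+\kappa}(\mathbf x), \tag{7}
$$

so it increases with $t$. Since $e^{-\tau}g_\tau$ decreases with $\tau$, splitting the integral into unit intervals shows that, for $1\le q\le2$,

$$
\sigma^q(t)\le C\sum_{0\le j\le t}g^q_{j+\kappa},\qquad\text{and}\qquad g_{t+\kappa}\le C\sigma(t)\quad\text{if }t\ge1, \tag{8}
$$

where $j$ runs over integers. Likewise $\|z\|\le C\epsilon^{1/2}e^{-ch^2x^2}$.

To control the nonlinearity we use Kato's inequality [17] in the following form. Suppose that $\partial_tD=LD+J$ and $\mathrm{Re}(D^*J)\le|D|f$, with $f\geq0$ wherever $D=0$. Then $\partial_t|D|\le L|D|+f$. Because $e^{tL}$ has a positive kernel, it follows for $f\ge0$ that

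$$
\|D(t)\|\le e^{(t-t_1)L}\|D(t_1)\|+\int_{t_1}^tdt'\,e^{(t-t')L}\|f(t')\|, \tag{9}
$$

and similarly for higher moments. We also use that the cubic term is monotone,

$$\mathrm{Re}\left[(v-v')^*(|v|^2v-|v'|^2v')\right]\ge\tfrac14|v-v'|^4 .$$

The field $w=\psi-z$ vanishes at $t=0$ and obeys $\partial_tw=Lw+(1+b)z-|\psi|^2\psi$. Hence

$$
\partial_t|w|\le L|w|-\tfrac14|w|^3+(1+b)|z|+|z|^3. \tag{10}
$$

As $2|w|-|w|^3/4\le3$, the right-hand side is at most $(\nabla^2-1)|w|+3+(1+b)|z|+|z|^3$. Every moment of $w$ and $\psi$ is therefore bounded uniformly. Hölder's inequality then allows us to write

$$
\partial_tw=Lw-|w|^2w+\rho,\qquad \|\rho\|\le C\epsilon^{1/2}e^{-ch^2x^2}. \tag{11}
$$

Next we take $D=\psi-u$, for which $J=-|\psi|^2\psi$ and $\mathrm{Re}(D^*J)\le|D|(|u|-|D|)|\psi|^2$. This is positive only if $|\psi|\le2|u|$, so we may choose $f=2|u|^q|\psi|^{3-q}$. Since $u$ is Gaussian and $\psi$ has bounded moments, $\|f\|\le C\sigma^q$, and

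$$
\|\psi(t)-u(t)\|\le C\int_0^tdt'\,e^{(t-t')L}\sigma^q(t'),\qquad 1\le q\le 2. \tag{12}
$$

This holds everywhere, also after the center has saturated.

By Eq. (8), the right-hand side involves only the evolution of Gaussians, which is

$$
e^{sL}e^{-hA(0)x^2/2}=e^s\,[\cosh2hs+A(0)\sinh2hs]^{-3/2}\,e^{-hA(s)x^2/2},\qquad \dot A=2h(1-A^2). \tag{13}
$$

For $g_\tau^q$ we have $A(0)=q\tanh2h\tau$. We compare $A$ with $B(s)=q\tanh2h(\tau+s)$, which satisfies $\dot B=2h(q-B^2/q)\ge2h(1-B^2)$. Thus $0\le A\le B\le2$, and

$$\dot B-\dot A\le2h(q-1)(1+B^2/q).$$

For the prefactors we use $\cosh2hs\ge e^{2hs}/2$ and $\sinh4h(\tau+s)\le(1+s/\tau)e^{4hs}\sinh4h\tau$. For $\tau\ge\kappa$ this gives

$$
e^{sL}g_\tau^q\le C(1+s)^{3/2}\exp\left\{-(q-1)s\left[1-3h-h^2x^2\left(1+q\tanh^22h(\tau+s)\right)\right]\right\}g^q_{\tau+s}, \tag{14}
$$

while directly from Eq. (6),

$$
g_\tau\le C(1+s)^{3/4}e^{-(1-3h-h^2x^2)s}\,g_{\tau+s}. \tag{15}
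$$

Now fix $\delta>0$, on which the constants may depend, and consider the points where

$$
1-3h-h^2x^2\left(1+\tanh^22ht\right)\ge\delta . \tag{16}
$$

Take $q=1+\delta/4$ and $t\ge\max(1,8\kappa/\delta)$. The square bracket in Eq. (14) is then at least $\delta/2$ whenever $\tau+s\le t+\kappa$. We apply Eq. (14) to each term of the sum in Eq. (8), and use Eq. (15) to advance the result to time $t+\kappa$. A displacement $\mathbf y$ increases the Gaussians by at most $e^{2|\mathbf y|}$, because $A\le2$ and $h|\mathbf x|\le1$. We arrive at

$$
\left[e^{(t-t')L}\sigma^q(t')\right](\mathbf x+\mathbf y)\le Ce^{2|\mathbf y|-c(t-t')}\sum_{0\le j\le t'}e^{-c(t'-j)}g^q_{t+\kappa}(\mathbf x)\le Ce^{2|\mathbf y|-c(t-t')}\sigma^q(\mathbf x,t). \tag{17}
$$

In particular, $\|\psi-u\|\le C\sigma^q$ with $q>1$. Under condition (16), the linear theory is thus accurate wherever its own amplitude is small, whatever has happened further inside the cloud.

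We can now follow the gas through saturation. Define the switch-on time $t_0$ of a point $\mathbf x_0$ by $\sigma(\mathbf x_0,t_0)=1$, and suppose that $(\mathbf x_0,t_0)$ satisfies Eq. (16). In the center of the trap this is true for every $h_0<1/3$. The number $Z=u(\mathbf x_0,t_0)$ is a standard complex Gaussian, and $t_0\to\infty$ because $\sigma^2\le C\epsilon e^{2t}$. Passing to a subsequence if necessary, we define

$$
\mathbf X=\lim h\mathbf x_0,\qquad \mathbf p=\lim h\mathbf x_0\tanh2ht_0,\qquad \nu=1-3h_0-X^2+p^2 . \tag{18}
$$

With $\chi(\mathbf y)=\exp(-\mathbf p\cdot\mathbf y-h_0y^2/2)$, Eq. (5) gives

$$\frac{K_{2t_0+\tau}(\mathbf x_0+\mathbf y,\mathbf x_0+\mathbf y')}{K_{2t_0}(\mathbf x_0,\mathbf x_0)}\to e^{-(1-\nu)\tau}\chi(\mathbf y)\chi(\mathbf y').$$

This limit may be taken under the integral in Eq. (4). An integrable bound follows from Eq. (15) for $\theta>0$ and from the factor $e^{2b\theta}$ for $\theta<0$. At coinciding points we obtain an explicit equation for $t_0$,

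$$
\epsilon\,e^{2t_0-2(1-\nu)\kappa}\left(\frac1\nu+\frac1{1+b-\nu}\right)\left(\frac{h}{2\pi\sinh4ht_0}\right)^{3/2}e^{-hx_0^2\tanh2ht_0}=1+o(1), \tag{19}
$$

which determines it up to a vanishing error. At different points the limiting covariance factorizes, which means that

$$\|u(\mathbf x_0+\mathbf y,t_0+s)-Zu_\infty(\mathbf y,s)\|\to0,\qquad u_\infty=e^{\nu s}\chi(\mathbf y).$$

Since $h_0(\mathbf p-\mathbf X)=0$, the function $u_\infty$ solves the linear part of the noiseless equation

$$
\partial_sU=\nabla^2U+\left(1-|\mathbf X+h_0\mathbf y|^2-|U|^2\right)U. \tag{20}
$$

Hence $\min(1,u_\infty)$ is a supersolution. The solutions that start from it at $s=-S$ therefore decrease, as $S\to\infty$, to a solution $U(\mathbf y,s)$ defined for all $s$.

Let $\Pi v=v/\max(1,|v|)$, and let $\Psi_S$ solve Eq. (20) starting from $\Pi(Zu_\infty)$ at $s=-S$. Multiplying $u_\infty$ by $|Z|$ is a shift in time. Consequently $\Psi_S$ converges boundedly to $(Z/|Z|)\,U(\mathbf y,s-s_Z)$, with $s_Z=-\nu^{-1}\ln|Z|$.

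To compare $\psi$ with $\Psi_S$, we apply Eq. (9) to $D=w-\Psi_S$ from $t_1=t_0-S$ onwards. By Eq. (11) and monotonicity we can take $f=|\rho|+o(1)(1+y^2)$, the second term being the difference between the two potentials. At the initial time,

$$|D(t_1)|\le|z|+|\Pi u-\Pi(Zu_\infty)|+|\psi-u|+|u|^q .$$

The kernel of $e^{sL}$ is at most $e^s$ times the heat kernel. At fixed $S$, the contributions of $f$ and of the first two terms therefore vanish by dominated convergence. By Eqs. (12) and (17), used with $\delta/2$ in place of $\delta$, the last two terms contribute at most $Ce^{2|\mathbf y|+q\nu s-c(S+s)}$ in the limit. Letting $S\to\infty$, we conclude that for all $\mathbf y$ and $s$

$$
\left\|\psi(\mathbf x_0+\mathbf y,t_0+s)-\frac{Z}{|Z|}\,U(\mathbf y,s-s_Z)\right\|\to0 . \tag{21}
$$

The phase of $Z$ is uniform and independent of $|Z|^2$, which is exponentially distributed. The delay thus follows the Gumbel law

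$$
\mathrm{Prob}(s_Z\le s)=\exp\left(-e^{-2\nu s}\right), \tag{22}
$$

with mean $0.577/2\nu$ and standard deviation $\pi/(\sqrt{24}\,\nu)$. This is our first result. The delay statistics of a laser far above threshold [10] survive locally for any number of coupled modes, with the rate (18) and the switch-on time (19).

The profile $U$ does not vanish identically, since otherwise $\|\psi-u\|\le C\sigma^q$ would fail for $s\to-\infty$. It increases with $s$, since a forward shift enlarges $u_\infty$. It therefore rises from zero to a positive stationary solution of Eq. (20). For $h_0>0$ it describes the whole cloud, which switches on with one phase and one delay.

For $h_0=0$ a translation also just rescales $u_\infty$, so $U=V(s-\mathbf p\cdot\mathbf y/\nu)$ is a traveling wave. With the local gain $G=1-X^2$, it obeys $V'=(p/\nu)^2V''+GV-V^3$ and rises from $0$ to $\sqrt G$. In the center it is the laser transient $V=(1+e^{-2s})^{-1/2}$. Multiplying the wave equation by $V'$ and integrating, we find for every $p$

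$$
\int_{-\infty}^{\infty}ds\,V'^2=\frac{G^2}{4}. \tag{23}
$$

We turn to the cloud as a whole in the many-mode limit. Let $\Lambda=\frac12\ln(1/\epsilon)$, and let $\epsilon,h\to0$ with $h\Lambda\to\ell\in[0,\infty)$. We write $\mathbf X=h\mathbf x$ and $X=|\mathbf X|$, so that the final superfluid fills $X<1$. For a fixed radius $0<r<1$, let $t$ be the unique positive solution of

$$
t=\Lambda+\frac{r^2}{2h}\tanh2ht , \tag{24}
$$

and assume that $r^2(1+\tanh^22ht)\le1$ in the limit. Constants may now also depend on $r$ and $\ell$. Since $\Lambda\le t\le\Lambda/(1-r^2)$, the product $ht$ is bounded. Therefore $\tanh(2ht)/2h\ge ct$, and

$$\ln g_t=(r^2-X^2)\frac{\tanh2ht}{2h}-\frac34\ln t+O(1).$$

Equations (8), (12) and (14) with $q=1$ give $\|\psi(t)\|\le Ct^4\max_{\kappa\le\tau\le t+\kappa}g_\tau$ at every point. Moreover, $g_\tau\le C\exp[\tau-\Lambda-X^2\tanh(2h\tau)/2h]$. This exponent is convex in $\tau$, so it is largest at an endpoint, and

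$$
\|\psi(t)\|+\|w(t)\|\le Ct^4\left[\epsilon^{1/2}e^{-cX^2}+e^{-(X^2-r^2)\tanh(2ht)/2h}\right]. \tag{25}
$$

In a thin shell around $X=r$ we use the uniform moment bound instead. It follows that $h^3\int_{X>r}d\mathbf x\,\|w\|^2\to0$, so the gas outside $r$ is still normal.

For $X<r$, on the other hand, $\sigma(t-S)\ge ce^{-S}g_t\to\infty$ for every fixed $S\geq\kappa$. Hence $t-t_0\to\infty$. Condition (16) holds at $t_0$ for some $\delta>0$, so each such point has switched on according to Eq. (21).

It remains to show that these points stay saturated. This is not obvious, because by Eq. (5) the phases are correlated only over a distance $(h^{-1}\sinh4ht)^{1/2}$, much less than the size $1/h$ of the cloud. Regions with different phases could suppress one another. We exclude this by counting the dissipated free energy, in the spirit of Ref. [18].

Let $F=\int d\mathbf x\,(|\nabla w|^2-G|w|^2+\frac12|w|^4)$, which vanishes initially. Equation (11) gives $\dot F=-2\,\mathrm{Re}\int d\mathbf x\,\partial_tw^*(\partial_tw-\rho)$. For any $0<\lambda<1$, therefore,

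$$
\langle F(t)\rangle\le-2(1-\lambda)\int d\mathbf x\int_0^tdt'\,\|\partial_{t'}w\|^2+\frac{C\epsilon t}{\lambda h^3}, \tag{26}
$$

where $\epsilon t\to0$. At fixed $\mathbf X$ with $X<r$, and for any finite grid $s_j$, the time integral is eventually at least

$$\sum_j\frac{\|w(t_0+s_{j+1})-w(t_0+s_j)\|^2}{s_{j+1}-s_j}.$$

We take the limit with Eq. (21), and then refine and extend the grid. By Eq. (23), the lower limit of the time integral is at least $G^2/4$. Fatou's lemma and $\lambda\to0$ now give

$$\limsup h^3\langle F\rangle\le-\tfrac12\int_{X<r}d\mathbf X\,G^2 .$$

Completing the square, however, shows that

$$F\ge\tfrac12\int_{X<r}d\mathbf x\left[(|w|^2-G)^2-G^2\right]-\int_{X>r}d\mathbf x\,|w|^2 .$$

The two inequalities are compatible only if $h^3\int_{X<r}d\mathbf x\,\langle(|w|^2-G)^2\rangle\to0$. In other words, the passage of the front already dissipates, to leading order, all the free energy that is available. By the Cauchy-Schwarz inequality and the bound on $z$,

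$$
h^3\int d\mathbf x\,\Big\langle\Big|\,|\psi(\mathbf x,t)|^2-(1-X^2)\,\Theta(r-X)\Big|\Big\rangle\to0, \tag{27}
$$

with $\Theta$ the step function. The intensity $I=\int d\mathbf x\,|\psi|^2$, relative to its Thomas-Fermi value $I_\infty=8\pi/15h^3$, thus converges in the mean to

$$
\frac{I(t)}{I_\infty}=\frac{5r^3-3r^5}{2}. \tag{28}
$$

Equations (24) and (28) are our second result. They give the growth curve in parametric form. The curve depends neither on the cutoff $\kappa$ nor on the initial temperature. It is also the same in every realization, whereas a single mode has relative intensity fluctuations of order one during switch-on.

The assumption below Eq. (24) is equivalent to $t\le t_*$, where

$$
4h(t_*-\Lambda)=\tanh4ht_*,\qquad r_*^2=\frac1{1+\tanh^22ht_*}>\frac12 . \tag{29}
$$

The result therefore always covers more than 61% of the final intensity. In particular it contains the half-way point $5r^3-3r^5=1$, that is, $r^2\simeq0.4136$. The formation time defined by this point obeys

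$$
t_{1/2}=\Lambda+\frac{0.2068}{h}\tanh2ht_{1/2}, \tag{30}
$$

with vanishing relative error.

For $\ell=0$ we have $r_*\to1$ and obtain the entire curve,

$$I/I_\infty=(1-\Lambda/t)^{3/2}(1+3\Lambda/2t),\qquad t>\Lambda,$$

with $t_{1/2}\simeq1.71\Lambda$. A local logistic equation of the kind used in Ref. [8] gives the same curve, and is hereby justified in this limit. For $\ell>0$ it fails, because the outer regions are seeded by pairs that were amplified closer to the center. For large $\ell$ the formation time is only $\Lambda+0.21/h$. In physical units the second term is $0.21\,\Gamma l_\Delta^2/\gamma$, which does not contain $\alpha_0$ and is not shortened by a larger gain.

For $\ell>0$ the restriction to $t\le t_*$ cannot be removed. According to Eq. (24) the front moves with speed $\dot r/h=p+G/p$, where $p=r\tanh2ht$ and $G=1-r^2$. At $t_*$ this speed touches $2\sqrt G$, the speed of a pulled front [19,20], and afterwards it exceeds that value again. Linear predictions of front positions are familiar from deterministic problems [21], but here the true front cannot follow the prediction beyond $t_*$.

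To prove this, put $\varphi=\arcsin r_*+2h(t-t_*)$ and consider times $t\ge t_*$ with $\varphi<\pi/2$. By Eq. (10) and Jensen's inequality, $m=\langle|w|\rangle$ satisfies

$$\partial_tm\le Lm-\tfrac14m^3+C\epsilon^{1/2}.$$

For $W=\exp[-(X^2-\sin^2\varphi)\cot\varphi/2h]$, differentiation gives

$$(\partial_t-L)W=\left[2(X^2-\sin^2\varphi)+3h\cot\varphi\right]W,$$

which is positive wherever $W\le1$. For $C\ge2$, the function $M_1=C\min(1,t_*^4W)$ is therefore a supersolution in the absence of the source. Since $\cot\varphi=\tanh2ht_*$ at $t_*$, Eq. (25) and the moment bound show that $m\le M_1+Ct_*^4\epsilon^{1/2}$ at that time.

Afterwards $m\le M_1+M_2$, where $M_2$ is the linear response to this constant excess and to the source. We have $e^{sL}1\le\exp[s-X^2\tanh(2hs)/2h]$, and the elapsed time is less than $t_*$ because $\pi/2-\arcsin r_*=\arctan(\tanh2ht_*)<2ht_*$. The convexity argument that led to Eq. (25) then shows that $M_2\to0$ for $X>r_*$.

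The gas is thus still normal for $X>\sin\varphi$. This boundary moves with speed $2\sqrt G$ and so lags behind Eq. (24). It follows that, to leading order, the superfluid cannot reach its final radius before

$$
t_{\rm edge}=t_*+\frac1{2h}\arctan(\tanh2ht_*). \tag{31}
$$

For small $\ell$ this is $(3\Lambda/2h^2)^{1/3}$, much longer than $t_{1/2}$. The theory of pulled fronts leads us to expect that the bound is attained, but we have not proved this for a complex order parameter.

We close with an estimate for the $^6$Li gas of Ref. [4], in which $T_c(\mathbf 0)\simeq37$ nK. At $T\simeq26$ nK, outside the single-mode range, the next modes become unstable. There $h=1/5$ and $a\simeq13$, which gives $\epsilon\simeq0.33$ and $t_T\simeq0.33$ ms. Taking $b=1$ and neglecting $\kappa$ in Eq. (19), we find $t_0\simeq5.1$ in the center. Including the delay (22), the gas switches on after 1.9 ms, with a standard deviation of 0.5 ms. For comparison, the time scale found in Ref. [4] at $a=4$ is 8.9 ms. In a trap with a ten times lower frequency and the same central density, $h=0.02$ and 2600 modes are unstable. The two numbers then become 1.3 ms and 0.2 ms.

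These values are only indicative, since $\epsilon$ is not very small here and we have not determined the rate of convergence in Eqs. (21) and (27). Repeated quenches in a weak trap could test the theory directly: the central pair amplitude should show the Gumbel jitter (22), while the total intensity follows the reproducible curve (28).

&nbsp;

[1] M. W. Zwierlein, C. H. Schunck, C. A. Stan, S. M. F. Raupach, and W. Ketterle, Phys. Rev. Lett. **94**, 180401 (2005).

[2] B. Ko, J. W. Park, and Y. Shin, Nat. Phys. **15**, 1227 (2019).

[3] X.-P. Liu *et al.*, arXiv:1902.07558.

[4] M. Houbiers and H. T. C. Stoof, Phys. Rev. A **59**, 1556 (1999).

[5] W. H. Zurek, Phys. Rev. Lett. **102**, 105702 (2009).

[6] A. del Campo, A. Retzker, and M. B. Plenio, New J. Phys. **13**, 083022 (2011).

[7] I.-K. Liu, J. Dziarmaga, S.-C. Gou, F. Dalfovo, and N. P. Proukakis, Phys. Rev. Research **2**, 033183 (2020).

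[8] S. Dwivedi, K. Kasamatsu, A. del Campo, and M. Thudiyangal, arXiv:2610.05934, following an approach of F. Suzuki and W. H. Zurek.

[9] M. Suzuki, Prog. Theor. Phys. **56**, 77 (1976).

[10] F. Haake, J. W. Haus, and R. Glauber, Phys. Rev. A **23**, 3255 (1981).

[11] K. Kawasaki, M. C. Yalabik, and J. D. Gunton, Phys. Rev. A **17**, 455 (1978).

[12] Y. Bakhtin, Stoch. Process. Appl. **118**, 839 (2008).

[13] M. Hairer, K. Lê, and T. Rosati, arXiv:2201.08426.

[14] S. Brassesco, G. Valle, and M. E. Vares, arXiv:2311.05526.

[15] M. A. Baranov and D. S. Petrov, Phys. Rev. A **58**, R801 (1998).

[16] S. Mackowiak and A. Minguella, arXiv:2611.08038, and references therein.

[17] T. Kato, Israel J. Math. **13**, 135 (1972).

[18] E. Sandier and S. Serfaty, Commun. Pure Appl. Math. **57**, 1627 (2004).

[19] M. Freidlin, Ann. Probab. **13**, 639 (1985).

[20] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

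[21] M. Avery, O. Garcia-Lopez, R. Goh, B. Hosek, and E. Shade, arXiv:2506.12142.
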